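\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{The Exact Rate of Attainability of Time-Periodic Flow Past an Oscillating Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body translates in a Navier-Stokes liquid and, after an arbitrary transient, its velocity becomes a small periodic function of time. We show that every Leray-Hopf flow approaches the corresponding periodic flow at the rate $t^{-1/2+3/(2q)}$ in $L^q$, for all $3<q\le\infty$. This removes the $\varepsilon$-loss from a theorem of Galdi and Hishida. If the velocity has zero average and the mean force $b$ does not vanish, we identify the leading term and prove that the rate is exact. On large balls the exact rate is then $t^{-(1+\lambda)/2}$, with $\lambda=|b|^2/(160\pi^2)+O(|b|^3)$. Finally, for every body and every period, $b\ne0$ for generic oscillations of small amplitude.
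\end{abstract}

\section{Introduction}

Let a rigid body $\mathscr B$ translate, without spinning, through a viscous liquid that occupies the exterior domain $\Omega=\R^3\setminus\mathscr B$ with smooth boundary. Suppose that from time $t=1$ on its velocity $\eta(t)$ equals a function $\xi(t)$ of period $\cT$. In a frame attached to the body, the flow is governed by
\begin{equation}\label{NS}
\begin{array}{l}
\partial_tu+u\cdot\nabla u=\Delta u+\eta(t)\cdot\nabla u-\nabla p_u,\quad \Div u=0\quad\mbox{in }\Omega\times(0,\infty),\smallskip\\
u|_{\partial\Omega}=\eta(t),\qquad u\to0\ \mbox{ as }|x|\to\infty .
\end{array}
\end{equation}
The expected terminal regime is the $\cT$-periodic solution of
\begin{equation}\label{per}
\begin{array}{l}
\partial_tv+v\cdot\nabla v=\Delta v+\xi(t)\cdot\nabla v-\nabla p_v,\quad \Div v=0\quad\mbox{in }\Omega\times\R,\smallskip\\
v|_{\partial\Omega}=\xi(t),\qquad v\to0\ \mbox{ as }|x|\to\infty .
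\end{array}
\end{equation}
One calls $v$ {\em attainable} if $w:=u-v$ tends to zero when the liquid starts from rest.

For constant $\xi$ this is Finn's starting problem. It was solved by Galdi, Heywood and Shibata \cite{GHS}, and extended to large initial data in \cite{HM,Pa}. If the average $\bar\xi$ is not zero, the flow has a wake and $v$ is subcritical at infinity; see \cite{As} and the references there for stability results in this case.

The critical case $\bar\xi=0$ was treated by Galdi and Hishida \cite{GH}. They take $u(0)=0$ and $\eta=h\xi$, where $h$ passes from $0$ to $1$. Given $\varepsilon\in(0,\frac14)$, they assume $(1+\sup|h'|)\|\xi\|_{W^{3,2}(0,\cT)}\le\delta(\varepsilon)$ and prove
\begin{equation}\label{old}
\|w(t)\|_q=O\big(t^{-\frac12+\frac3{2q}}\big)\quad\Big(3<q<\frac3{2\varepsilon}\Big),\qquad
\|w(t)\|_\infty=O\big(t^{-\frac12+\varepsilon}\big).
\end{equation}
To our knowledge this is the best result available for $\bar\xi=0$. The other closely related work is that of Kang, Miura and Tsai \cite{KMT}, on a fixed body with small periodic boundary data. They approximate the perturbation by a self-similar field $t^{-1/2}W(x/\sqrt t)$. A similar loss occurs there: their bound near the origin is $|W(y)|\le C|y|^{-\varepsilon}$, and the remainder is estimated for $q$ in a bounded range.

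We shall prove \eqref{old} with $\varepsilon=0$, for all weak solutions, under one smallness condition that involves neither $q$, nor the period, nor the transient. We shall also prove that this rate cannot be improved, whatever the body and the period.

There are two main difficulties. (i) When $\bar\xi=0$, the field $v$ behaves at infinity like the Landau solution $U$ associated with the mean force $b$; see \cite{Ga}. Linearization about $U$ acts like an inverse-square potential. It turns the constant solution $b/|b|$ of the Stokes system into a homogeneous solution of some small degree $\lambda$, and $W$ is bounded only if $\lambda\ge0$. Estimates based on the size of $v$ cannot detect this sign. We compute $\lambda$ and find that it vanishes to first order in $b$ and is {\em positive} at second order. (The spectrum of the same linearization has been used by Jia and \v Sver\'ak for a different purpose, the $|x|^{-2}$ correction to steady flows; see the account in \cite{SZ}.) (ii) Sharpness requires $b\ne0$, which is a purely nonlinear effect when $\bar\xi=0$. We show that the cubic term of $b$ is non-zero at low frequency, and we reach every period by analytic continuation in the frequency.

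Several tools are borrowed. The linear estimates are those of Hishida \cite{Hi18,Hi20}, used with Yamazaki's duality method \cite{Y} as in \cite{GH,Hi22}. The comparison with a Landau solution and with a self-similar field follows \cite{KS,KMT}. Weak solutions are handled by Leray's method of eventual regularity, as in \cite{HM}, together with a relative energy inequality of the kind used in \cite{KPS}.

The results are stated in Section 2. Section 3 contains the linear estimates and the properties of $v$, and Section 4 the analysis of $W$. The two theorems are proved in Sections 5 and 6.

\medskip\noindent{\bf Notation.}
The Lebesgue and Lorentz norms, over $\Omega$ or $\R^3$ according to the context, are $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$, with $L^{\infty,\infty}=L^\infty$. The subscript $\sigma$ marks the usual solenoidal spaces, and $P$ is the Helmholtz projection. The completion of $C^\infty_{0,\sigma}(\Omega)$ in the norm $\|\nabla\cdot\|_2$ is $D^{1,2}_{0,\sigma}$. Velocity fields are extended to $\mathscr B$ by their constant boundary values. We write $(\Div F)_i=\partial_jF_{ij}$, $\la F,\nabla\varphi\ra=\int F_{ij}\partial_j\varphi_i$ and $f\odot g=f\otimes g+g\otimes f$. A bar denotes the average over a period. We set $B_\rho=\{|x|<\rho\}$ and fix $R$ with $\mathscr B\subset B_R$. Constants $C_0$ depend at most on $\Omega$ and on the exponents. Constants $C$, and those implied by $O(\cdot)$, may also depend on $\xi$ and $u$.

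\section{Statement of Main Results}

Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
\[
\mathcal A\varphi(x)=\Big(\int_0^1s\,\varphi(sx)\,ds\Big)\times x,\qquad
Q_\rho\varphi=\curl\big(\chi(\cdot/\rho)\mathcal A\varphi\big),\qquad Q=Q_R .
\]
If $\varphi$ is continuous and solenoidal, then $\curl\mathcal A\varphi=\varphi$. Thus $Q_\rho\varphi$ is solenoidal, is supported in $B_{2\rho}$, and equals $\varphi$ on $B_\rho$.

Let $\xi$ be Lipschitz and $\cT$-periodic, and set
\[
{\tt D}=\|\xi\|_{W^{1,\infty}(\R)},\qquad \zeta(t)=\int_0^t\xi(s)\,ds,\qquad a(t)=Q\xi(t).
\]
We always assume ${\tt D}\le1$. Since $a$ is a curl, we have $\partial_ta-\Delta a-\xi\cdot\nabla a=\Div H$, with $H$ supported in $B_{2R}$ and $|H|\le C_0{\tt D}$. For $t\ge1$, problem \eqref{NS} says that $y=u-a$ solves
\begin{equation}\label{lin}
\partial_ty-\Delta y-\xi\cdot\nabla y+\nabla p=-\Div F,\qquad \Div y=0,\qquad y|_{\partial\Omega}=0,
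\end{equation}
with $F=u\otimes u+H$. We call $u$ a {\em Leray-Hopf solution} if
$y\in C_w([1,\infty);L^2_\sigma)\cap L^2_{loc}([1,\infty);H^1_{0,\sigma})$
solves this system in the sense of distributions and
\begin{equation}\label{SEI}
\tfrac12\|y(t)\|_2^2+\int_s^t\|\nabla y\|_2^2\,d\tau\le\tfrac12\|y(s)\|_2^2+\int_s^t\la a\otimes u+H,\nabla y\ra\,d\tau
\end{equation}
for almost all $s\ge1$ and all $t\ge s$. Nothing is required of the motion before $t=1$.

For small ${\tt D}$, problem \eqref{per} has a unique small periodic solution $v$; see \cite{Hi22} or Lemma \ref{small} below. We define $b=b(\xi)\in\R^3$ by
\begin{equation}\label{b}
b\cdot c=-\overline{\Lambda_t(Qc)}\quad(c\in\R^3),\qquad
\Lambda_t(\varphi):=\la v,\Delta\varphi-\xi\cdot\nabla\varphi\ra+\la v\otimes v,\nabla\varphi\ra .
\end{equation}
For regular $v$, an integration by parts shows that $b$ is the mean force exerted by the body on the liquid.

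\begin{theorem}\label{main}
There is $\delta=\delta(\Omega)>0$ such that the following holds. Let $\xi$ be periodic, of any period, with ${\tt D}\le\delta$. Let $u$ be any Leray-Hopf solution, and let $w=u-v$.
\begin{enumerate}
\item Attainability: for every $q\in(3,\infty]$,
\begin{equation}\label{rate}
\|w(t)\|_q=O\big(t^{-\frac12+\frac3{2q}}\big)\qquad(t\to\infty).
\end{equation}
\item Let $\bar\xi=0$ and $b\ne0$. There are a non-zero field $W\in L^{3,\infty}(\R^3)\cap L^\infty(\R^3)$ and a number
\begin{equation}\label{lambda}
\lambda=\frac{|b|^2}{160\pi^2}+O(|b|^3)>0,
\end{equation}
both depending only on $b$, such that for every $q\in(3,\infty]$
\begin{equation}\label{expansion}
\Big\|w(t)-\frac1{\sqrt t}W\Big(\frac{\cdot+\zeta(t)}{\sqrt t}\Big)\Big\|_q=O\big(t^{-\frac12+\frac3{2q}-\frac\lambda2}\big).
\end{equation}
In particular,
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac12-\frac3{2q}}\|w(t)\|_q=\|W\|_{L^q(\R^3)}\in(0,\infty).
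\end{equation}
\item In the same case there is $C\ge1$ such that, for all large $t$,
\begin{equation}\label{local}
\begin{array}{ll}
|w(x,t)|\le C(1+|x|)^\lambda\,t^{-\frac{1+\lambda}2}&\mbox{a.e. in }\Omega,\smallskip\\
|w(x,t)|\ge C^{-1}|x|^\lambda\,t^{-\frac{1+\lambda}2}&\mbox{a.e. in }\{C\le|x|\le C^{-1}\sqrt t\}.
\end{array}
\end{equation}
\item If $\bar\xi\ne0$ or $b=0$, then $\|w(t)\|_q=O\big(t^{-\frac34+\frac3{2q}}\big)$ for every $q\in(3,\infty]$.
\end{enumerate}
\end{theorem}

The next result shows that the situation of items 2 and 3 is the typical one for an oscillating body.

\begin{theorem}\label{force}
Let $\Omega$ and $\cT>0$ be arbitrary. Let $\mathscr X$ be the Banach space of $\cT$-periodic functions $\xi$ with $\bar\xi=0$, either of class $W^{1,\infty}$ or of class $W^{3,2}$. For every $\xi$ in an open dense subset of $\mathscr X$, we have $b(\sigma\xi)\ne0$ for all sufficiently small $\sigma\ne0$.
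\end{theorem}

\begin{remark}
The flow constructed in \cite{GH} satisfies $u\otimes u\in L^2_{loc}([0,\infty);L^2)$ and $u(0)=0$. By the linear theory recalled below it has finite energy and obeys \eqref{SEI} with equality. Hence Theorem \ref{main} applies to it. By Theorem \ref{force}, the rate \eqref{rate} is optimal already within the hypotheses of \cite{GH}. For the construction of solutions with the strong energy inequality when the data are large, we refer to \cite{MS} and \cite[Section 4]{HM}. Our proofs do not use that construction.
\end{remark}

\begin{remark}
The following formal check of \eqref{lambda} plays no role in the proofs. The Stokes force on a unit sphere at Reynolds number ${\rm Re}$ is $|b|=6\pi{\rm Re}$, which gives $\lambda\approx\frac9{40}{\rm Re}^2$. Then ${\rm Re}^\lambda\approx1+\frac9{40}{\rm Re}^2\log{\rm Re}$ reproduces the logarithmic term in the drag formula of Proudman and Pearson \cite{PP}.
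\end{remark}

\begin{remark}
Smallness of the terminal oscillation is used throughout. We make no claim about the optimality of the rate in item 4.
\end{remark}

\section{Preparatory Results}

Let $T(t,s)$ be the parabolic evolution operator associated with $P[\Delta+\xi(t)\cdot\nabla]$ and the Dirichlet condition. We take its estimates from \cite{Hi18,Hi20}, in the form given in \cite[Propositions 3.2 and 3.3]{GH}. By periodicity they hold on the whole time axis.

\begin{proposition}[\cite{Hi18,Hi20,GH}]
Let ${\tt D}\le1$ and $s<t$. For $f$ and $\varphi$ in the corresponding solenoidal spaces,
\begin{align}
\|T(t,s)f\|_{r,\infty}&\le C_0(t-s)^{-\frac32(\frac1q-\frac1r)}\|f\|_{q,\infty},&&1<q<\infty,\ q\le r\le\infty,\label{T1}\\
\|T(t,s)P\Div F\|_r&\le C_0(t-s)^{-\frac12-\frac32(\frac1p-\frac1r)}\|F\|_{p,\infty},&&\tfrac32<p<r\le\infty.\label{T2}
\end{align}
Moreover, if $1<q<r\le3$ and $1/q-1/r=1/3$, then
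\begin{equation}\label{T3}
(t-s)\|\nabla T(t,s)^*\varphi\|_{r,1}+\int_{-\infty}^t\|\nabla T(t,\tau)^*\varphi\|_{r,1}\,d\tau\le C_0\|\varphi\|_{q,1}.
\end{equation}
\end{proposition}

The mild solution of \eqref{lin} is
\begin{equation}\label{mild}
y(t)=T(t,s)y(s)+\cD_sF(t),\qquad
\la\cD_sF(t),\varphi\ra:=\int_s^t\la F(\tau),\nabla T(t,\tau)^*\varphi\ra\,d\tau .
\end{equation}
It solves \eqref{lin} in the sense of distributions, and \eqref{mild} remains true with any later initial time. If $y(s)\in L^2_\sigma$ and $F\in L^2_{loc}([s,\infty);L^2)$, it is the usual energy solution and satisfies the energy equality.

\begin{lemma}\label{duh}
\begin{enumerate}
\item Let $3\le q<\infty$, $1/p=1/q+1/3$ and $0\le\gamma\le3/4$. Then
\begin{equation}\label{D1}
\sup_{t>s}\,(t-s)^\gamma\|\cD_sF(t)\|_{q,\infty}\le C_0\sup_{t>s}\,(t-s)^\gamma\|F(t)\|_{p,\infty},
\end{equation}
with $C_0$ independent of $\gamma$. For $\gamma=0$ one may take $s=-\infty$.
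\item Let $1<q<r$, $3/2<p<r\le\infty$ and $1/p-1/r<1/3$. For $t\ge s+1$, the mild solution obeys
\begin{equation}\label{D2}
\|y(t)\|_{r,\infty}\le C_0\|y(t-1)\|_{q,\infty}+C_0\sup_{t-1<\tau<t}\|F(\tau)\|_{p,\infty}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, \eqref{D1} follows from
\[
\int_s^t(\tau-s)^{-\gamma}\|\nabla T(t,\tau)^*\varphi\|_{p',1}\,d\tau\le C_0(t-s)^{-\gamma}\|\varphi\|_{q',1}.
\]
To see this, use the first term of \eqref{T3} for $\tau<(s+t)/2$ and the second for $\tau>(s+t)/2$. Estimate \eqref{D2} follows from \eqref{T1} and \eqref{T2}, applied on $(t-1,t)$.
\end{proof}

Put $X=L^{3,\infty}\cap L^{6,\infty}$, and note that $X\subset L^4$.

\begin{lemma}\label{small}
Let $f\in L^{3,\infty}_\sigma\cap X$, and let $\|f\|_X+{\tt D}$ be smaller than a constant depending only on $\Omega$. Then the equation
\[
u(t)=a(t)+T(t,s)f+\cD_s[u\otimes u+H](t)
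\]
has a unique small solution in $L^\infty(s,\infty;X)$, and
\[
\sup_{t\ge s}\|u(t)\|_X+\sup_{t\ge s+2}\|u(t)\|_\infty\le C_0(\|f\|_X+{\tt D}).
\]
The same holds for $s=-\infty$ and $f=0$. In that case the solution, denoted by $v$, is $\cT$-periodic, and $|b|\le C_0{\tt D}$.
\end{lemma}

\begin{proof}
By \eqref{D1} with $q=3,6$ and H\"older's inequality, $(u,u')\mapsto\cD_s[u\otimes u']$ is a bounded bilinear map on $L^\infty(X)$. So the contraction principle applies. For the uniform bound, use \eqref{D2} first with $(p,r)=(3,8)$ and then with $(p,r)=(4,\infty)$. Periodicity follows from uniqueness, and the bound for $b$ from \eqref{b}.
\end{proof}

We turn to the far field of $v$. Let $\Gamma(x,\tau)$ be the kernel of $e^{\tau\Delta}P$ in $\R^3$. As is well known,
\[
|\nabla^j\Gamma(x,\tau)|\le C_0(|x|+\sqrt\tau)^{-3-j},\qquad
\int_0^\infty\Gamma(x,\tau)\,d\tau=G(x):=\frac1{8\pi}\Big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Big).
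\]
Define kernels acting on tensors by $(KF)_i=-\partial_l\Gamma_{ij}F_{jl}$ and $(kF)_i=-\partial_lG_{ij}F_{jl}$, and set
\[
\mathcal KF(t)=\int_0^\infty K(\tau)*F(t-\tau)\,d\tau,\qquad \cS F=k*F.
\]
Thus $\cS F$ solves the steady Stokes system with force $-\Div F$, and $\mathcal KF=\cS F$ if $F$ is independent of time. The first estimate below is due to Meyer \cite{Me}.

\begin{lemma}\label{meyer}
Let $J=\int_0^\infty(|\cdot|+\sqrt\tau)^{-4}*|F_\tau|\,d\tau$, $1<p<3$ and $1/q=1/p-1/3$. Then
\begin{align*}
\|J\|_{q,\infty}&\le C_0\sup_\tau\|F_\tau\|_{p,\infty},\\
\|(1+|x|)^{1/2}J\|_{3,\infty}&\le C_0\sup_\tau\|(1+|x|)^{1/2}F_\tau\|_{3/2,\infty}.
\end{align*}
\end{lemma}

\begin{proof}
In each case normalize the supremum to be $1$. The part of $J$ with $\tau<A$ has $L^{p,\infty}$-norm at most $C_0A^{1/2}$. The rest is bounded pointwise by $C_0A^{-3/(2q)}$. Choosing $A$ so that the latter equals $l/2$, we get $|\{J>l\}|\le C_0(A^{1/2}/l)^p\le C_0l^{-q}$.

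In the second estimate, the weight may be moved inside the integral where $|x|\le1$ or $|y|\ge|x|/2$, and the first estimate applies. The remaining part of $J$ is at most
$C_0|x|^{-2}\sup_\tau\int_{|y|<|x|/2}|F_\tau|\le C_0|x|^{-3/2}$.
\end{proof}

Let $U$ be the Landau solution with force $b$, that is, the $(-1)$-homogeneous solenoidal solution of $-\Delta U+\Div(U\otimes U)+\nabla p=b\delta_0$. It vanishes if $b=0$. Otherwise, take spherical coordinates with axis $e=b/|b|$ and write $c=\cos\theta$. Then (see, for instance, \cite[Section 1]{KMT}) $U$ has no swirl and
\begin{equation}\label{landau}
U_r=\frac2r\Big(\frac{1-\beta^2}{(1-\beta c)^2}-1\Big),\quad
U_\theta=-\frac{2\beta\sin\theta}{r(1-\beta c)},\quad |b|=16\pi\beta+O(\beta^3).
\end{equation}
In particular $|U|\le C_0|b|/|x|$. By Liouville's theorem, $U=Gb+\cS[U\otimes U]$.

Let $\tilde v(x,t)=v(x-\zeta(t),t)$ be the periodic flow seen in the inertial frame. The following lemma is a variant of results in \cite{KS,KMT,Ga,Hi22}. We prove it because we need a smallness condition independent of $\cT$.

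\begin{lemma}\label{far}
Let ${\tt D}$ be smaller than a constant depending only on $\Omega$. If $\bar\xi=0$, then $d:=\tilde v-U$ satisfies
\begin{equation}\label{d}
\sup_t\|(1+|x|)^{1/2}d(t)\|_{3,\infty}<\infty,\qquad\mbox{and hence}\quad\sup_t\|d(t)\|_{2,\infty}<\infty .
\end{equation}
If $\bar\xi\ne0$, then $\sup_t\|v(t)\|_{2,\infty}<\infty$.
\end{lemma}

\begin{proof}
Put $E(x,t)=v(x,t)-\mathcal K[\tilde v\otimes\tilde v](x+\zeta(t),t)$. By Lemma \ref{meyer}, $E$ is bounded in $L^{3,\infty}$. We first compute $E$ for large $|x|$.

Given $\phi\in C_0^\infty(\R^3)^3$ and $s\le t$, let
\[
\psi(y,s)=\int\Gamma\big(x-y+\zeta(t)-\zeta(s),t-s\big)\phi(x)\,dx .
\]
Then $\partial_s\psi+\Delta\psi-\xi\cdot\nabla\psi=0$ and $\psi(t)=P\phi$. The field $\psi-Q\psi$ is solenoidal and vanishes near $\mathscr B$. It is an admissible test function in \eqref{per}, because $\psi$ has a vector potential that is $O(|y|^{-2})$ with its derivatives and can be cut off at infinity. We obtain
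\[
\frac d{ds}\la v,\psi-Q\psi\ra=\la v\otimes v,\nabla\psi\ra-\Lambda_s(Q\psi)-\la v,Q\partial_s\psi\ra .
\]
Integrate over $(-\infty,t)$, noting that the pairing on the left tends to $0$ as $s\to-\infty$. For large $|x|$ this gives
\begin{equation}\label{E}
E_i(x,t)=\la v(t),Q\varphi_t\ra-\int_{-\infty}^t\big\{\Lambda_s(Q\varphi_s)+\la v(s),Q\partial_s\varphi_s\ra\big\}\,ds,
\end{equation}
where $\varphi_s(y)=\Gamma(x-y+\zeta(t)-\zeta(s),t-s)e_i$.

Let $\tau=t-s$ and $\varrho=|x+\tau\bar\xi|+\sqrt\tau$. We have $\zeta(t)-\zeta(s)=\tau\bar\xi+O(1)$, and $\varrho\ge\frac12|x|^{1/2}$ for $|x|\ge1$. So, for large $|x|$,
\[
\|\varphi_s\|_{C^3(B_{2R})}\le C\varrho^{-3},\qquad \|\partial_s\varphi_s\|_{C^1(B_{2R})}\le C\varrho^{-4}.
\]

Suppose $\bar\xi\ne0$, and let $x'$ be the component of $x$ orthogonal to $\bar\xi$. Since $\varrho\ge\frac14(|x'|+|x|^{1/2}+|x+\tau\bar\xi|)$, formula \eqref{E} yields $|E|\le C(|x'|^2+|x|)^{-1}$ for large $|x|$. Thus $E$ is bounded in $L^{2,\infty}$. By Lemma \ref{meyer}, the map $y\mapsto\mathcal K[\tilde v\otimes y]$ has norm at most $C_0{\tt D}$ both on $L^\infty(L^{3,\infty})$ and on $L^\infty(L^{2,\infty})$. The Neumann series that represents $\tilde v$ in the first space therefore converges in the second.

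Suppose $\bar\xi=0$. Then $\varphi_s$ differs from the constant vector $\Gamma(x,\tau)e_i$ by $O(\varrho^{-4})$ in $C^3(B_{2R})$. Define $\mathsf f(s)\in\R^3$ by $\mathsf f_j(s)=-\Lambda_s(Qe_j)$. From \eqref{E},
\[
E(x,t)=\int_{-\infty}^t\Gamma(x,t-s)\mathsf f(s)\,ds+O(|x|^{-2})=G(x)b+O(|x|^{-2}).
\]
The last step is an integration by parts, using that $\mathsf f-b$ has a bounded primitive. Consequently
\[
d=\mathcal K[\tilde v\otimes d+d\otimes U]+g,\qquad g=E(x-\zeta(t),t)-G(x)b,
\]
and $(1+|x|)^{1/2}g$ is bounded in $L^{3,\infty}$. The same Neumann series argument, now with the weighted estimate of Lemma \ref{meyer}, gives \eqref{d}.
\end{proof}

\section{The Self-Similar Profile}

In this section $b\ne0$ is small and $e=b/|b|$. The constants $C_0$, and those in $O(\cdot)$, are absolute, while $C$ may depend on $b$. All fields are equivariant under rotations about $e$, so the constant vectors obtained from them are parallel to $e$. We need two renormalized versions of $\cS$:
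\begin{align*}
\cS_0F(x)&=\int\{k(x-y)-k(-y)\}F(y)\,dy,\\
\cS_1F(x)&=\int\{k(x-y)-1_{\{|y|>|x|\}}k(-y)\}F(y)\,dy .
\end{align*}
The kernel $k$ is odd and homogeneous of degree $-2$. For $|x|=1$, both kernels in braces are $O(|y|^{-3})$ at infinity. By scaling,
\begin{equation}\label{S0}
|F(y)|\le|y|^{-3/4}\quad\mbox{implies}\quad|\cS_0F(x)|\le C_0|x|^{1/4}.
\end{equation}
If $F$ is homogeneous of degree $\lambda-1$ with $0<\lambda\le1/4$, then
\begin{equation}\label{S01}
\cS_0F=\cS_1F+\frac{|x|^\lambda}\lambda\,m(F),\qquad m(F):=\int_{|y|=1}k(y)F(y)\,dS .
\end{equation}

The next lemma contains the sign on which the whole paper depends.

\begin{lemma}\label{root}
There are a number $\lambda\in(0,\frac18]$ satisfying \eqref{lambda} and a field $\Phi$, homogeneous of degree $\lambda$, such that
\begin{equation}\label{Phi}
\Phi=\cS_0[U\odot\Phi],\qquad m(U\odot\Phi)=\lambda e,\qquad \big|\Phi(x)-|x|^\lambda e\big|\le C_0|b||x|^\lambda .
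\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in[0,\frac14]$, identify $\lambda$-homogeneous fields with their restrictions to the unit sphere $S^2$. The map $\Phi\mapsto\cS_1[U\odot\Phi]$ becomes an operator $\mathcal L_\lambda$ on $L^\infty(S^2)$. Differentiation in $\lambda$ only inserts a factor $\log|y|$ in the integral, so $\|\mathcal L_\lambda\|+\|\partial_\lambda\mathcal L_\lambda\|\le C_0\beta$. Hence
\[
\Phi_\lambda=|x|^\lambda e+\cS_1[U\odot\Phi_\lambda]
\]
has a unique $\lambda$-homogeneous solution. Define $\mu(\lambda)$ by $m(U\odot\Phi_\lambda)=\mu(\lambda)e$. Then $|\mu'|\le C_0\beta^2$. In view of \eqref{S01}, it is enough to find a positive solution of $\lambda=\mu(\lambda)$.

We compute $\mu(0)$, writing fields without swirl as pairs $(f_r,f_\theta)$. Thus $e=(c,-\sin\theta)$. By \eqref{landau}, $U=\beta U_1+\beta^2U_2+O(\beta^3/r)$ with
\[
U_1=\frac1r(4c,\,-2\sin\theta),\qquad U_2=\frac1r(6c^2-2,\,-2c\sin\theta).
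\]
Also $\Phi_0=e+\beta\Theta+O(\beta^2)$, where $\Theta=\cS_1[U_1\odot e]$.

The tensor $U_1\odot e$ is even and $k$ is odd. Therefore $\Theta$ is the locally uniform limit of $\cS[1_{B_\rho}U_1\odot e]$ as $\rho\to\infty$. It is thus a bounded odd solution of the Stokes system with force $-e\cdot\nabla U_1$, and by Liouville's theorem it is the only one. Since $U_1=2(\Delta-\nabla\Div)(|x|e)$ and $\Delta|x|^3=12|x|$, we find
\[
\Theta=\tfrac16\,(e\cdot\nabla)(\Delta-\nabla\Div)(|x|^3e)=ce+\tfrac12(c^2-1)\frac x{|x|}=\big(\tfrac12(3c^2-1),\,-c\sin\theta\big).
\]
On the unit sphere, the symmetric part of $\nabla(Ge)$ is $\frac c{8\pi}(I-3x\otimes x)$. It follows that
\[
e\cdot m(f\odot g)=\frac12\int_{-1}^1c\,(2f_rg_r-f_\theta g_\theta)\,dc .
\]
This vanishes for $(f,g)=(U_1,e)$, the integrand being odd, while
\[
e\cdot m(U_2\odot e)=e\cdot m(U_1\odot\Theta)=\frac12\int_{-1}^1(14c^4-6c^2)\,dc=\frac45 .
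\]
Hence $\mu(0)=\frac85\beta^2+O(\beta^3)>0$. As $|\mu'|\le C_0\beta^2$, the function $\mu$ has exactly one fixed point $\lambda$, and $\lambda=\frac85\beta^2+O(\beta^3)$. Inserting $\beta=|b|/(16\pi)+O(|b|^3)$ gives \eqref{lambda}.
\end{proof}

For a field $W$ we write $\cW(x,t)=t^{-1/2}W(x/\sqrt t)$, and we consider the equation
\begin{equation}\label{W}
\cW(t)=-e^{t\Delta}U+\int_0^tK(t-s)*\mathcal F(s)\,ds,\qquad \mathcal F=U\odot\cW+\cW\otimes\cW .
\end{equation}
Physically, $U+\cW$ is the jet produced in a liquid at rest by a point force $b$ switched on at $t=0$. Solvability of \eqref{W} is known from \cite{KMT}. The new point is the behavior at the origin.

\begin{proposition}\label{profile}
Equation \eqref{W} has a solution with $\|W\|_{3,\infty}\le C_0|b|$, $W\in L^\infty$ and $U+W\in L^2$. Moreover,
\begin{equation}\label{West}
\begin{array}{c}
|W(y)|\le C|y|^\lambda\quad(y\in\R^3),\qquad |\nabla W(y)|\le C|y|^{\lambda-1}\quad(0<|y|\le\frac12),\smallskip\\
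|W(y)|\ge C^{-1}|y|^\lambda\quad(|y|\le C^{-1}).
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: existence.} By scaling, it suffices to solve \eqref{W} at $t=1$. Let $\|W\|=\|W\|_{3,\infty}+\|W\|_{12,\infty}$. Then
\[
\|\mathcal F(s)\|_{3/2,\infty}+s^{3/8}\|\mathcal F(s)\|_{12/5,\infty}\le C_0(|b|+\|W\|)\|W\| .
\]
We estimate the integral by Young's inequality for $s<\frac12$ and by Lemma \ref{meyer} for $s>\frac12$. The contraction principle gives a solution with
\begin{equation}\label{W1}
\|W\|\le C_0|b|,\qquad\|W-W_1\|\le C_0|b|^2,\qquad W_1:=-e^\Delta Gb .
\end{equation}
Both $U-e^\Delta U$ and the integral in \eqref{W} belong to $L^{3/2,\infty}$. So $U+W\in L^{3/2,\infty}\cap L^{3,\infty}\subset L^2$.

Next, $W$ is bounded on $\{|y|\ge1\}$. Indeed, the part of $\mathcal F(s)$ in $B_{1/2}$ is bounded in $L^1$ and meets a bounded kernel. The remaining part has $L^{6,\infty}$-norm at most $Cs^{-3/4}$, and contributes at most $C\int_0^1(1-s)^{-3/4}s^{-3/4}ds$.

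{\em Step 2: a local equation.} In the sense of distributions,
\begin{equation}\label{ell}
-\Delta W+\nabla p=-W+\Div\big(\tfrac12W\otimes y-U\odot W-W\otimes W\big).
\end{equation}
The field $W_1$ solves the same system without the last two tensors.

We use the interior estimate for a solenoidal solution of $-\Delta g+\nabla p=f+\Div F$. The $L^4$-norms of $g$, $f$ and $F$ on a ball control the $W^{1,4}$-norm of $g$ on a smaller ball, and also its $W^{2,4}$-norm if $F=0$. (Subtract the volume potentials; what remains is biharmonic.)

Let $B=B_1$, and define $g$ by
\begin{equation}\label{loc}
W=\cS[1_BU\odot W]+g .
\end{equation}
By Lemma \ref{meyer}, the operator $\cS[1_BU\odot\cdot\,]$ has norm at most $C_0|b|$ on $L^{12,\infty}$. In particular, \eqref{loc} determines $W$ in $L^{12,\infty}(B)$ from $g$. The field $g-W_1$ solves the Stokes system with force
\[
W_1-W+\Div\big(\tfrac12(W-W_1)\otimes y-1_{B^c}U\odot W-W\otimes W\big).
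\]
By \eqref{W1}, all the norms in the interior estimate on $B_2$ are $O(|b|^2)$. Since $W^{1,4}\subset C^{1/4}$, we get $\|g-W_1\|_{C^{1/4}(B)}\le C_0|b|^2$. Now $W_1(0)=-\int_1^\infty\Gamma(0,\tau)b\,d\tau$ and $\Gamma(0,\tau)=\frac23(4\pi\tau)^{-3/2}I$. Hence
\begin{equation}\label{g}
g(0)=-\frac b{6\pi^{3/2}}+O(|b|^2),\qquad|g(y)-g(0)|\le C_0|b||y|^{1/4}\quad\mbox{in }B.
\end{equation}

{\em Step 3: expansion at the origin.} We look for $\alpha\in\R$ and a field $Z$ on $B$, with $[Z]:=\sup|y|^{-1/4}|Z(y)|<\infty$, such that
\begin{align*}
\alpha e&=g(0)+\cS[1_BU\odot Z](0),\\
Z&=g-g(0)+\cS_0[1_BU\odot Z]-\alpha\,\cS_0[1_{B^c}U\odot\Phi].
\end{align*}
By \eqref{S0}, the linear operator on the right has norm $O(|b|)$ with respect to $|\alpha|+[Z]$. So there is a solution, and by \eqref{g}
\[
[Z]\le C_0|b|,\qquad\alpha=-\frac{|b|}{6\pi^{3/2}}+O(|b|^2)\ne0 .
\]
From \eqref{Phi} we have $\cS[1_BU\odot\Phi](0)=-m(U\odot\Phi)/\lambda=-e$, and therefore
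\[
\Phi=\cS[1_BU\odot\Phi]+e+\cS_0[1_{B^c}U\odot\Phi].
\]
Multiplying this by $\alpha$ and adding the equation for $Z$, we see that $\alpha\Phi+Z$ solves \eqref{loc} in $B$. By uniqueness,
\[
W=\alpha\Phi+Z\quad\mbox{in }B .
\]
Since $0<\lambda<\frac14$, this and Step 1 prove that $W$ is bounded and satisfies both bounds on $|W|$ in \eqref{West}.

Finally, let $|y_0|=\rho\le\frac12$, and rescale \eqref{ell} from $\{|y-y_0|<\rho/2\}$ to the unit ball. The rescaled coefficients $\rho U$, $\rho^2\nabla U$ and $\rho W$ are bounded uniformly in $\rho$. The interior estimate, used first in $W^{1,4}$ and then in $W^{2,4}\subset C^1$, yields $\rho|\nabla W(y_0)|\le C\rho^\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout, ${\tt D}\le\delta$, and $\delta$ is small in terms of the constants $C_0$ only. We first show that a weak solution eventually becomes small.

\begin{lemma}\label{event}
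For every Leray-Hopf solution $u$ there is a time $t_0$ after which $u-a$ is a mild solution and $\|u(t)\|_X+\|u(t)\|_\infty\le C_0\delta$.
\end{lemma}

\begin{proof}
Let $s$ be a time for which \eqref{SEI} holds. Let $u'$ be a solution given by Lemma \ref{small}, with $f\in L^2_\sigma$ and $\|f\|_X\le C_0\delta$. Since $u'\in L^\infty(L^4)$, the field $y'=u'-a$ is an energy solution of \eqref{lin} and obeys the energy equality.

Put $y=u-a$. As $u\cdot\nabla u\in L^1_{loc}(L^{4/3})$, the usual mollification in time \cite{Se} allows us to test each equation with the other solution. The drift terms cancel, and
\[
\la y,y'\ra\Big|_s^t+2\int_s^t\la\nabla y,\nabla y'\ra=\int_s^t\la u\otimes u+H,\nabla y'\ra+\la u'\otimes u'+H,\nabla y\ra .
\]
We subtract this from the sum of the two energy relations. With $z=u-u'$, we use
\[
\la a\otimes u,\nabla y\ra=\la u\otimes u,\nabla y\ra,\qquad\la u\otimes u-u'\otimes u',\nabla z\ra=\la u'\otimes z,\nabla z\ra .
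\]
The last term is at most $C_0\|u'\|_{3,\infty}\|\nabla z\|_2^2$, because $\|z\|_{6,2}\le C_0\|\nabla z\|_2$. Hence
\begin{equation}\label{rel}
\|z(t)\|_2^2+\int_s^t\|\nabla z\|_2^2\,d\tau\le\|z(s)\|_2^2 .
\end{equation}

Take $f=0$ first. By \eqref{rel} and Sobolev's inequality, there is a later time $s'$, admissible in \eqref{SEI}, with $\|z(s')\|_X\le\delta$. Then $\|y(s')\|_X\le C_0\delta$. Now apply \eqref{rel} from time $s'$ with $f=y(s')$. It gives $u=u'$ for $t\ge s'$, and we may take $t_0=s'+2$.
\end{proof}

For $t\ge t_1\ge t_0$ we thus have
\begin{equation}\label{w}
w(t)=T(t,t_1)w(t_1)+\cD_{t_1}[u\otimes u-v\otimes v](t).
\end{equation}
We shall write $w=V+z$ with a suitable approximation $V$, and use the identity
\begin{equation}\label{alg}
u\otimes u-v\otimes v=u\otimes z+z\otimes(v+V)+v\odot V+V\otimes V .
\end{equation}

\begin{lemma}\label{comp}
Let $\frac12\le\gamma\le\frac34$ and $3<p_1<\infty$. Suppose that $V$ is bounded in $L^{12,\infty}$ with $\|V(t)\|_{3,\infty}\le C_0\delta$ for $t\ge t_1$, and is bounded in $L^\infty$ for $t\ge t_1+1$. Suppose that $z=w-V$ satisfies
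\begin{equation}\label{z}
z(t)=T(t,t_1)z(t_1)+\cD_{t_1}[u\otimes z+z\otimes(v+V)+F](t),
\end{equation}
where, for $t>t_1$,
\begin{equation}\label{hyp}
\begin{split}
\|T(t,t_1)z(t_1)\|_{3,\infty}+\|F(t)\|_{3/2,\infty}&\le C(t-t_1)^{-1/4},\\
\|T(t,t_1)z(t_1)\|_{12,\infty}+\|F(t)\|_{12/5,\infty}+\|F(t)\|_{p_1,\infty}&\le C(t-t_1)^{-\gamma}.
\end{split}
\end{equation}
Then $\|z(t)\|_q=O(t^{-\gamma+3/(2q)})$ for all $q\in(3,\infty]$.
\end{lemma}

\begin{proof}
The field $z$ is bounded in $L^{3,\infty}\cap L^{12,\infty}$. Apply \eqref{D1} on finite time intervals, with $q=3$ and exponent $\frac14$, and with $q=12$ and exponent $\gamma$. The terms containing $z$ carry a factor $C_0\delta$ and are absorbed. We obtain $\|z(t)\|_{3,\infty}=O(t^{-1/4})$ and $\|z(t)\|_{12,\infty}=O(t^{-\gamma})$.

Next apply \eqref{D2} with $r=\infty$ and $q=12$, taking $p=12$ for the terms containing $z$ and $p=p_1$ for $F$. This gives $\|z(t)\|_\infty=O(t^{-\gamma})$, and no smallness is needed in this step. Since $\gamma-\frac12\le\frac14$, interpolation between $L^{3,\infty}$ and $L^\infty$ finishes the proof.
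\end{proof}

\noindent{\em The case $\bar\xi\ne0$ or $b=0$.}
By Lemma \ref{far}, $v$ is bounded in $L^{2,\infty}\cap L^\infty$. Since $u(t_0)\in L^2$, we have $w(t_0)\in L^{2,\infty}\cap L^\infty$. Take $t_1=t_0$ and $V(t)=T(t,t_0)w(t_0)$. Then \eqref{z} holds with $z(t_0)=0$ and $F=v\odot V+V\otimes V$.

By \eqref{T1}, $V$ is bounded in $L^{p,\infty}$ for $2\le p<\infty$, and
\[
\|V(t)\|_{3,\infty}\le C_0\delta,\quad\|V(t)\|_{6,\infty}\le C(t-t_0)^{-1/4},\quad\|V(t)\|_\infty\le C(t-t_0)^{-3/4}.
\]
So \eqref{hyp} holds with $\gamma=\frac34$ and $p_1=4$. As $\|V(t)\|_q=O(t^{-3/4+3/(2q)})$, item 4 follows.

\medskip\noindent{\em The case $\bar\xi=0$ and $b\ne0$.}
Let $\gamma=(1+\lambda)/2$ and $\rho=R+\sup|\zeta|$. Define
\[
N(t)=Q_\rho\cW(t),\qquad V(x,t)=(\cW-N)(x+\zeta(t),t).
\]
The field $V$ is solenoidal and vanishes on $B_R$. By \eqref{West},
\begin{equation}\label{cW}
|\cW(x,t)|\le Ct^{-\gamma}|x|^\lambda\quad\mbox{in }\R^3 .
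\end{equation}
For $t\ge t_1$ with $t_1$ large, we also have $|x||\nabla\cW|+t|\partial_t\cW|\le Ct^{-\gamma}|x|^\lambda$ in $B_{2\rho}$. Since $N$ is a curl, we can write $\partial_tN=\Div M$, and
\begin{equation}\label{N}
|N|+|M|+|x|^{1-\lambda}|\nabla N|\le Ct^{-\gamma}1_{B_{2\rho}}.
\end{equation}
After increasing $t_1$, the field $V$ meets the requirements of Lemma \ref{comp}.

By \eqref{W}, $V$ solves the differential equation in \eqref{lin} on all of $\R^3$, with the tensor
\[
(U\odot\cW+\cW\otimes\cW+M-\nabla N)(x+\zeta(t),t),
\]
which is bounded in $L^2$. Also $V\in C([t_1,\infty);L^4_\sigma)$. Since $V$ vanishes near $\mathscr B$, we may test this equation with $T(t,\cdot)^*\varphi$, extended by zero and mollified. Hence $V$ is a mild solution. Subtracting it from \eqref{w} and using \eqref{alg}, we obtain \eqref{z} with $F(x,t)=\tilde F(x+\zeta(t),t)$, where
\[
\tilde F=d\odot\cW-(\tilde v+\cW)\odot N+N\otimes N+\nabla N-M .
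\]

We now check \eqref{hyp} with $p_1=3/(1-\lambda)>3$. By \eqref{N},
\[
|\tilde F|\le C|d||\cW|+Ct^{-\gamma}|x|^{\lambda-1}1_{B_{2\rho}},
\]
and the second term obeys all the required bounds. For the first term, \eqref{d} gives
\[
\||d||\cW|\|_{3/2,\infty}\le C\|d\|_{2,\infty}\|\cW\|_{6,\infty}\le Ct^{-1/4}.
\]
In view of \eqref{cW}, it remains to bound $|x|^\lambda d$ in $L^{12/5,\infty}$ and in $L^{p_1,\infty}$. The first bound follows from \eqref{d}, because $(1+|x|)^{\lambda-1/2}\in L^{12,\infty}$. For the second, note that $|x|^\lambda|d|\le C|x|^{\lambda-1}$ in $B_1$. Outside $B_1$ the field $d$ is bounded, so that $|x|^\lambda|d|\le C(|x|^{1/2}|d|)^{1-\lambda}$, and \eqref{d} applies again.

As for the initial value,
\[
z(t_1)=u(t_1)-\big(d+(U+\cW)-N\big)(\cdot+\zeta(t_1),t_1).
\]
This lies in $L^{2,\infty}$ by \eqref{d} and Proposition \ref{profile}, and it also lies in $L^{12,\infty}$. By \eqref{T1}, $T(t,t_1)z(t_1)$ is bounded by $C(t-t_1)^{-1/4}$ in $L^{3,\infty}$, and by $C\min\{1,(t-t_1)^{-5/8}\}$ in $L^{12,\infty}$. Since $\gamma\le\frac58$, \eqref{hyp} is proved.

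Lemma \ref{comp} and \eqref{N} now give \eqref{expansion}. By \eqref{cW}, the $L^q(\mathscr B)$-norm of $\cW(\cdot+\zeta(t),t)$ is $O(t^{-\gamma})$, so \eqref{limit} follows by scaling. Finally, \eqref{expansion} with $q=\infty$ reads
\[
w(x,t)=\cW(x+\zeta(t),t)+O(t^{-\gamma}),\qquad\mbox{uniformly in }x.
\]
Together with \eqref{West} and $\lambda>0$, this yields \eqref{local}. Item 1 is a consequence of items 2 and 4. \qed

\section{Proof of Theorem \ref{force}}

In this section $\bar\xi=0$ and $e$ is an arbitrary fixed unit vector. Let $\psi_0\in Qe+D^{1,2}_{0,\sigma}$ be the steady Stokes flow equal to $e$ on $\mathscr B$. It is classical \cite[Section V.3]{Gb} that, as $|x|\to\infty$,
\begin{equation}\label{stokes}
\nabla^j\psi_0=\nabla^jGb_0+O(|x|^{-2-j})\quad(j=0,1),\qquad b_0\cdot e=\|\nabla\psi_0\|_2^2>0 .
\end{equation}
Let $\cE$ be the space of $\cT$-periodic solenoidal fields $y\in L^2(0,\cT;L^6(\R^3))$ with
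\[
\|y\|_\cE^2:=\overline{\|\nabla y\|_2^2+\|y-\bar y\|_2^2}<\infty .
\]
Define periodic solenoidal fields $v_1$ and $v_2$ by
\[
\begin{array}{ll}
\partial_tv_1-\Delta v_1+\nabla p_1=0,&v_1|_{\partial\Omega}=\xi,\smallskip\\
\partial_tv_2-\Delta v_2+\nabla p_2=(\xi-v_1)\cdot\nabla v_1,\quad&v_2|_{\partial\Omega}=0 .
\end{array}
\]

\begin{lemma}\label{cubic}
The fields $v_1,v_2$ are well defined in $\cE$. As $\sigma\to0$,
\[
e\cdot b(\sigma\xi)=\sigma^2\mathsf b_2(\xi)+\sigma^3\mathsf b_3(\xi)+O(\sigma^4)
\]
for some $\mathsf b_2(\xi)\in\R$, where
\[
\mathsf b_3(\xi)=\big\la\overline{v_2\otimes\xi-v_1\odot v_2},\nabla\psi_0\big\ra
\]
is a continuous cubic form on $\mathscr X$.
\end{lemma}

\begin{proof}
We begin with two linear facts. First, for $y'\in\cE$ and periodic $F\in L^2(L^2)$, the system
$\partial_ty-\Delta y+\nabla p=\xi\cdot\nabla y'-\Div F$
has exactly one periodic solution in $L^2(D^{1,2}_{0,\sigma})$, and
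\begin{equation}\label{Eest}
\|y\|_\cE\le C_\cT\big(\|\xi\|_\infty\|y'\|_\cE+\|F\|_{L^2(L^2)}\big).
\end{equation}
Indeed, the average of the right-hand side is the divergence of $\overline{(y'-\bar y')\otimes\xi-F}\in L^2$, which determines $\bar y$. The other Fourier modes are given by the Lax-Milgram theorem in $H^1_{0,\sigma}$. They are unique in $D^{1,2}_{0,\sigma}$ by uniqueness for the Stokes resolvent problem in $L^6$. Note that their estimate involves $y'$ only through $\nabla y'$.

Second, let $F\in L^\infty(L^{3/2,\infty}\cap L^2)$ be periodic and $y=\cD_{-\infty}F$. Then $\|y\|_\cE\le C_\cT\|F\|_{L^2(L^2)}$. To see this, note that $y-\cD_0F=T(t,0)y(0)\to0$ in $L^{4,\infty}$, while the energy equality gives
\[
\int_0^{n\cT}\|\nabla\cD_0F\|_2^2\,dt\le n\int_0^\cT\|F\|_2^2\,dt .
\]
Passing to a weak limit along a suitable sequence of periods, we bound $y$ in $L^2(D^{1,2}_{0,\sigma})$. The first fact then bounds $y-\bar y$.

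The second fact and \eqref{D1}, used with zero drift, produce $v_1\in\cE\cap L^\infty(X)$, depending linearly and continuously on $\xi$. Since
\begin{equation}\label{prod}
\|f\otimes g\|_2\le C_0\|f\|_{3,\infty}\|\nabla g\|_2,
\end{equation}
the first fact produces $v_2\in\cE$.

Let $v$ be the periodic flow associated with $\sigma\xi$. By Lemma \ref{small} and the second fact, $v=O(\sigma)$ in $\cE\cap L^\infty(X)$. By \eqref{Eest}, $r:=v-\sigma v_1$ is $O(\sigma^2)$ in $\cE$. The field $r-\sigma^2v_2$ solves the periodic Stokes system with force
$\sigma\xi\cdot\nabla r-\Div(v\otimes r+\sigma r\otimes v_1)$.
So \eqref{Eest} and \eqref{prod} give
\begin{equation}\label{vexp}
v=\sigma v_1+\sigma^2v_2+O(\sigma^3)\quad\mbox{in }\cE .
\end{equation}

The tensor $\Sigma=\overline{\nabla v+\sigma v\otimes\xi-v\otimes v}$ lies in $L^2$, and $e\cdot b=\la\Sigma,\nabla Qe\ra$ by \eqref{b}. Averaging \eqref{per} shows that $\la\Sigma,\nabla\varphi\ra=0$ for $\varphi\in D^{1,2}_{0,\sigma}$. So we may replace $Qe$ by $\psi_0$. Also $\la\nabla\bar v,\nabla\psi_0\ra=0$, because $\bar v\in D^{1,2}_{0,\sigma}$. Therefore
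\[
e\cdot b(\sigma\xi)=\big\la\overline{\sigma(v-\bar v)\otimes\xi-v\otimes v},\nabla\psi_0\big\ra .
\]
By \eqref{stokes} and Hardy's inequality,
\begin{equation}\label{hardy}
|\la f\otimes g,\nabla\psi_0\ra|\le C\|\nabla f\|_2\|\nabla g\|_2 .
\end{equation}
We may thus insert \eqref{vexp}, and the lemma follows.
\end{proof}

\begin{lemma}\label{nonzero}
Let $\xi_\omega(t)=2(\cos\omega t+\cos2\omega t)e$. There is a positive integer $j$ such that $\mathsf b_3(\xi_\omega)\ne0$ for $\omega=2\pi j/\cT$.
\end{lemma}

\begin{proof}
{\em Step 1: analytic continuation.} Let $\mathcal I=\{\pm1,\pm2\}$, and let $A$ be the Stokes operator. Sums $\sum'_m$ run over those $m\in\mathcal I$ with $n-m\in\mathcal I$, and all pairings are complex bilinear. For $m,n\in\mathcal I$, the Fourier coefficients of $v_1$ and $v_2$ are, respectively,
\begin{align*}
\psi_m&=Qe-(im\omega+A)^{-1}P(im\omega-\Delta)Qe,\\
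y_n&=(in\omega+A)^{-1}P\Div{\sum_m}'\psi_m\otimes(e-\psi_{n-m}).
\end{align*}
Hence $\mathsf b_3(\xi_\omega)$ equals
\[
f(\omega):=\sum_{n\in\mathcal I}\la y_n\otimes e-y_n\odot\psi_{-n},\nabla\psi_0\ra .
\]
By the spectral theorem, $(z+A)^{-1}$ is holomorphic for $z\notin\R$ as a map from $(H^1_{0,\sigma})^*$ to $H^1_{0,\sigma}$, with norm at most $1+(1+|z|)/|{\rm Im}\,z|$. So $f$ is holomorphic for ${\rm Re}\,\omega>0$, and $\omega^{-l}f(\omega)$ is bounded on ${\rm Re}\,\omega>1$ for some integer $l$.

An arithmetic progression on the real axis violates the Blaschke condition for this half-plane, since $\sum1/j=\infty$. If the lemma were false, $f$ would therefore vanish identically. We exclude this by letting $\omega=L^{-2}$ with $L\to\infty$.

{\em Step 2: the limit of $\psi_m$.} For $m\in\mathcal I$ and $\varphi\in H^1_{0,\sigma}$,
\begin{equation}\label{psim}
imL^{-2}\la\psi_m,\varphi\ra+\la\nabla(\psi_m-\psi_0),\nabla\varphi\ra=0 .
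\end{equation}
Let $L\ge R$. From \eqref{stokes} we get $|\nabla^jQ_L\psi_0|\le C(1+|x|)^{-1-j}$ for $j=0,1$. Hence
\[
\|Q_L\psi_0\|_2\le CL^{1/2},\qquad\|\nabla(\psi_0-Q_L\psi_0)\|_2\le CL^{-1/2}.
\]
Test \eqref{psim} with the complex conjugate of $y=\psi_m-Q_L\psi_0$. This yields $L^{-1}\|y\|_2+\|\nabla y\|_2\le CL^{-1/2}$, and so
\begin{equation}\label{psib}
\|\psi_m\|_2\le CL^{1/2},\qquad\|\nabla(\psi_m-\psi_0)\|_2\le CL^{-1/2},\qquad\|\psi_m\|_4\le C .
\end{equation}

Put $\Psi^L_m(x)=L\psi_m(Lx)$, also for $m=0$. By \eqref{psib}, $\Psi_m^L$ and $\nabla(\Psi^L_m-\Psi^L_0)$ are bounded in $L^2(\R^3)$ for $m\in\mathcal I$. By \eqref{stokes}, $\Psi_0^L\to Gb_0$ in $L^1_{loc}$. Any weak limit $\Psi_m$ of $\Psi_m^L$ therefore satisfies
\[
im\la\Psi_m,\varphi\ra+\la\nabla(\Psi_m-Gb_0),\nabla\varphi\ra=0\qquad\mbox{for }\varphi\in C^\infty_{0,\sigma}(\R^3\setminus\{0\}).
\]
These test functions are dense in $H^1_\sigma(\R^3)$, because $\|Q_\rho\varphi\|_{H^1}\to0$ as $\rho\to0$ for smooth $\varphi$. So the limit is unique, and its Fourier transform is
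\[
\widehat\Psi_m(\kappa)=\frac{\Pi(\kappa)b_0}{|\kappa|^2+im},\qquad\Pi(\kappa)=I-\frac{\kappa\otimes\kappa}{|\kappa|^2}.
\]

{\em Step 3: the limit of $f$.} The field $Y_n^L(x)=y_n(Lx)$ solves, in $L^{-1}\Omega$ with zero boundary values,
\[
inY_n^L-\Delta Y_n^L+\nabla p=\Div{\sum_m}'\big(\Psi_m^L\otimes e-L^{-1}\Psi^L_m\otimes\Psi^L_{n-m}\big).
\]
The last tensor is $O(L^{-1/2})$ in $L^2$, by \eqref{psib}. Thus $Y_n^L$ is bounded in $H^1(\R^3)$. As in Step 2, it converges weakly to the field $Y_n$ given by
\[
\widehat Y_n(\kappa)={\sum_m}'\frac{i(e\cdot\kappa)\Pi(\kappa)b_0}{(|\kappa|^2+in)(|\kappa|^2+im)} .
\]
In particular $\|\nabla y_n\|_2\le CL^{1/2}$, so that $\la y_n\odot\psi_{-n},\nabla\psi_0\ra=O(L^{1/2})$ by \eqref{hardy}. On the other hand,
\[
L^{-1}\la y_n\otimes e,\nabla\psi_0\ra=\la Y_n^L,e\cdot\nabla\Psi_0^L\ra\to\la Y_n,e\cdot\nabla Gb_0\ra,
\]
since $\nabla\Psi^L_0\to\nabla Gb_0$ in $L^{6/5}(B_1)$ and in $L^2(B_1^c)$, by dominated convergence with majorant $C|x|^{-2}$.

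We use Parseval's identity and the formula
\[
\int_0^\infty\frac{r^2\,dr}{(r^2+in)(r^2+im)}=\frac\pi{2(\sqrt{in}+\sqrt{im})},
\]
with principal square roots. They give
\[
\lim_{L\to\infty}\frac{f(L^{-2})}L=\frac1{16\pi^2}\Big(\int_{|\kappa|=1}(e\cdot\kappa)^2|\Pi(\kappa)b_0|^2\,dS\Big)\sum_{n\in\mathcal I}{\sum_m}'\frac1{\sqrt{in}+\sqrt{im}} .
\]
The integral is positive because $b_0\ne0$. The double sum is not empty, and each of its terms has positive real part. Hence $f\not\equiv0$.
\end{proof}

By Lemma \ref{nonzero}, the continuous cubic form $\mathsf b_3$ does not vanish identically on $\mathscr X$. The set $\{\mathsf b_3\ne0\}$ is therefore open and dense. For $\xi$ in this set, Lemma \ref{cubic} shows that $e\cdot b(\sigma\xi)\ne0$ for all small $\sigma\ne0$, whether or not $\mathsf b_2(\xi)$ vanishes. This proves Theorem \ref{force}. \qed

\end{document}
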